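\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\CLIQUE}{\mathsf{CONGESTED}\text{-}\mathsf{CLIQUE}}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Exp}{\mathbb{E}}

\title{Distributed Triangle Enumeration in $\Theta(n^{1/3})$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the round complexity of Triangle Enumeration in the $\CONGEST$ model is $\Theta(n^{1/3})$, for both deterministic and randomized algorithms. The best previous upper bound was $n^{1/3}\polylog(n)$, due to Chang and Saranurak (PODC 2019) and, deterministically, to Chang, Huang, and Su (PODC 2024). The best previous lower bound was $\Omega(n^{1/3}/\log n)$, due to Izumi and Le Gall (PODC 2017). Our deterministic $O(n^{1/3})$-round algorithm also solves Triangle Detection and Counting. Our $\Omega(n^{1/3})$ lower bound holds already for maximum degree $O(n^{2/3}\sqrt{\log n})$.

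The main new ingredient is a way to avoid the overhead of expander routing. In a cluster of an expander decomposition, we run a branching walk for a constant number of steps, with one of two outcomes.
\begin{itemize}
\item The walk spreads out. Its trajectories then deliver erasure-coded edge lists with constant overhead.
\item The walk does not spread out. The triangles on a constant fraction of the edges can then be enumerated in polynomially fewer than $n^{1/3}$ rounds.
\end{itemize}
\end{abstract}

\section{Introduction}

We study the problem of finding the triangles of a communication network. A triangle lies within distance one of each of its vertices, so the only obstacle is bandwidth. Since the work of Chang, Pettie, and Zhang~\cite{CPZ19}, expander decompositions have been the main tool for this problem. They have led to upper and lower bounds for Triangle Enumeration that differ by a large power of $\log n$. This paper closes that gap.

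\paragraph{The $\CONGEST$ Model.}
The network is a simple graph $G=(V,E)$ with $n$ vertices. Vertices know $n$ and have distinct $O(\log n)$-bit identifiers. In each synchronous round a vertex computes without restriction and sends $O(\log n)$ bits over each incident edge. We call $O(\log n)$ bits a \emph{word}. In the $\CLIQUE$ model the input is the same, but every pair of vertices may exchange a word in each round.

\paragraph{Expander Decomposition and Routing.}
The \emph{volume} of a vertex set is the sum of its degrees. A graph has \emph{conductance} at least $\phi$ if the number of edges in every cut is at least $\phi$ times the smaller of the volumes of its two sides. In a graph of high conductance, each vertex $v$ can exchange $\deg(v)$ words with arbitrary partners in few rounds~\cite{GKS17,GL18,CS20,CHS24}. The approach of~\cite{CPZ19} is to cover most edges by clusters of high conductance, simulate a $\CLIQUE$ algorithm in each cluster, and recurse on the remaining edges.

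\paragraph{Distributed Triangle Detection.}
We consider three problems.
\begin{description}
\item[Triangle Detection.] Some vertex outputs ``yes'' if and only if $G$ has a triangle.
\item[Triangle Counting.] The vertices output numbers whose sum is the number of triangles.
\item[Triangle Enumeration.] The vertices output lists whose union is the set of triangles. A vertex may report a triangle that does not contain it.
\end{description}
Dolev, Lenzen, and Peled~\cite{DLP12} solved Enumeration in $O(n^{1/3}/\log n)$ rounds in the $\CLIQUE$. In $\CONGEST$, Izumi and Le Gall~\cite{IL17} obtained $\tilde O(n^{2/3})$ rounds for Detection and $\tilde O(n^{3/4})$ for Enumeration. Chang, Pettie, and Zhang~\cite{CPZ19} solved all three problems in $\tilde O(n^{1/2})$ rounds, and Chang and Saranurak~\cite{CS19} reduced this to $\tilde O(n^{1/3})$. The deterministic complexity of Enumeration was brought down to $n^{2/3+o(1)}$ in~\cite{CS20}, to $n^{1/3+o(1)}$ in~\cite{CLV22}, and to $\tilde O(n^{1/3})$ by Chang, Huang, and Su~\cite{CHS24}.

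The best lower bound for Enumeration was $\Omega(n^{1/3}/\log n)$~\cite{IL17}, which improved on~\cite{PRS18}. It is proved on the random graph $\mathcal G(n,1/2)$ and holds in both models. Chang and Saranurak~\cite{CS19} pointed out the size of the remaining gap. Both~\cite{CPZ19} and~\cite{CS19} left open whether the lower bound extends to sparse networks.

In this paper we solve Triangle Detection, Counting, and Enumeration deterministically in $O(n^{1/3})$ rounds (Theorem~\ref{th:upper}). We also prove that Enumeration requires $\Omega(n^{1/3})$ rounds, even with randomization and even when the maximum degree is $O(n^{2/3}\sqrt{\log n})$ (Theorem~\ref{th:lower}). Thus the complexity of Enumeration is $\Theta(n^{1/3})$, a factor $\Theta(\log n)$ more than in the $\CLIQUE$. We do not prove a matching lower bound for Detection or Counting.

\subsection{Technical Overview}

Earlier algorithms lose logarithmic factors in the depth of the recursion and in the routing. We make the depth constant by leaving only an $n^{-\xi}$ fraction of the edges outside the clusters. This makes routing worse: its overhead becomes a small polynomial $\kappa$. We therefore have to move the bulk of the data by other means.

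\paragraph{Depots.}
Consider a cluster with $N$ vertices of degree $d$. In the scheme of~\cite{DLP12}, each vertex must learn about $dN^{1/3}$ edges. These edges form three out of only $N^{2/3}$ lists, so many vertices want the same data. We encode each list with a Reed--Solomon code and store a few symbols of it at each of $N$ \emph{depots}. The depots hold polynomially less data than the vertices will eventually learn, so expander routing can fill them. A vertex then decodes its lists from \emph{any} set of slightly more than $N^{2/3}$ depots. If it reaches that many depots by walks of constant length that load the edges evenly, the transfer takes $O(N^{1/3})$ rounds.

When $d$ is close to $N^{1/3}$, a depot cannot afford even one symbol of every list. We then color the vertices and depots, and let each color serve only some of the lists.

\paragraph{Spreading or Clustering.}
The walks need not exist. For example, replace each vertex of a bounded-degree expander by $d$ copies and each edge by a complete bipartite graph. Balls of constant radius then have only $O(d)$ vertices. In this example, however, the triangles are confined to small sets, where they are cheap to enumerate.

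We show that one of these two situations always occurs. Every vertex launches tokens that branch and move at random. If tokens of the same origin seldom collide, their trajectories are the walks we need. If they often collide, many adjacent vertices have seen similar sets of origins. Hashing these sets gives small clusters, and the gain from their size outweighs $\kappa$. The process makes so many independent choices that one fixed random tape works for all graphs, which is how we obtain a deterministic algorithm.

\paragraph{The Lower Bound.}
Passing from $\mathcal G(n,1/2)$ to $\mathcal G(n,p)$ multiplies the bandwidth of a vertex by $\Theta(p)$. We show that, for $p$ not too small, it multiplies the number of edges some vertex must learn by the same factor. Each of these edges now costs $\log(1/p)$ bits, and this supplies the missing logarithm.

\subsection{Additional Related Works}

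For maximum degree $\Delta$, Enumeration can be solved with randomization in $O(\Delta/\log n+\log\log\Delta)$ rounds~\cite{HPZZ20}. For Detection the best lower bound is $\Omega(\log\log n)$~\cite{AS25}, and a polynomial one would imply new circuit lower bounds~\cite{EFFKO19}. See~\cite{Survey} for a survey.

Several of our tools are borrowed. The outer loop, including its treatment of low-degree and bad vertices, follows~\cite{CPZ19}. Simulating parallel algorithms on expanders goes back to~\cite{GL18}, and Lemma~\ref{le:partition} is a variant of the load-balancing partitions of~\cite{CLT20,CLV22}. Our use of codes is Rabin's information dispersal~\cite{Rabin89}. The principle that a short walk either spreads or exposes a small poorly expanding set appears in~\cite{ABS15}, and our labels are a form of min-hashing~\cite{Broder97}. Fixing random bits by a union bound over all networks was used in~\cite{CKP19}, and the method of conditional expectations was used in $\CONGEST$ in~\cite{CPS17}. The lower bound follows the strategy of~\cite{IL17,PRS18}, which measures the information in the output of one vertex.

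\subsection{Organization}

Section~\ref{se:main} presents the algorithm. Its central subroutine, the branching walk, is analyzed in Section~\ref{se:spread}. Section~\ref{se:lower} proves the lower bound, and Section~\ref{se:conclusion} lists open problems.

\section{Algorithm for Triangle Enumeration}\label{se:main}

For an edge set or subgraph $F$, let $V(F)$ be the set of endpoints of its edges and $\deg_F(v)$ the number of its edges at $v$. We assume throughout that $n$ exceeds a sufficiently large constant. This section is devoted to the following theorem.

\begin{theorem}\label{th:upper}
There is a deterministic $\CONGEST$ algorithm that runs in $O(n^{1/3})$ rounds and reports every triangle at exactly one vertex. In particular, it solves Triangle Detection, Counting, and Enumeration.
\end{theorem}

We use two results of Chang and Saranurak.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CS20}}]\label{th:cs}
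The following can be done deterministically in $\CONGEST$.
\begin{itemize}
\item[(a)] Given $0<\epsilon<1$, in $\poly(1/\epsilon)\,n^{o(1)}$ rounds one can find vertex-disjoint subgraphs, called \emph{clusters}, that have conductance at least $\poly(\epsilon)\,n^{-o(1)}$ and together contain all but an $\epsilon$ fraction of the edges.
\item[(b)] In a graph of conductance at least $\phi$, if each vertex $v$ is the source and the destination of $O(L)\deg(v)$ messages, all messages can be delivered in $L\cdot\poly(1/\phi)\,n^{o(1)}$ rounds.
\end{itemize}
\end{theorem}

Set $\kappa=n^{1/2000}$ and $\epsilon=n^{-\xi}$. The constant $\xi>0$ is chosen small enough that part (a) takes $O(\kappa)$ rounds and that Lemma~\ref{le:routing} below holds.

\paragraph{Retiring Edges.}
The algorithm \emph{retires} every edge once. A retired edge still carries messages, and its endpoints remember the round in which it was retired. Order the edges by this round, breaking ties by the identifiers of their endpoints. We say that a triangle is \emph{led} by its first edge.

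An edge is retired in one of two ways. If it is \emph{cleared}, the triangles it leads are reported right away. If it is \emph{postponed}, one endpoint $v$ adds it to a set $E_{s,v}$, and the triangles it leads are reported at the end.

\paragraph{Specification of the Black Box.}
The black box is given a cluster $H$ and a set $Q\subseteq E(H)$ of unretired edges. Let $\Eout$ be the set of unretired edges outside $Q$ with an endpoint in $V(Q)$. We are promised that no edge of $\Eout$ is retired while the box runs, and that
\begin{equation}\label{eq:promise}
\deg_{Q\cup\Eout}(v)\le 2\deg_H(v)\qquad\text{for all }v\in V(Q).
\end{equation}
The box communicates only within $H$ and must meet three conditions.
\begin{description}
\item[(C1)] It retires only edges of $Q$, and leaves at most $|\Eout|$ of them unretired.
\item[(C2)] Each triangle led by an edge that it clears is reported exactly once. Nothing else is reported.
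\item[(C3)] Each set $E_{s,v}$ gains at most $16n^{1/3}$ edges.
\end{description}

\begin{lemma}\label{le:box}
The black box can be implemented deterministically in $O(n^{1/3})$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
We proceed in phases of $O(n^{1/3})$ rounds. Let $E'$ be the set of unretired edges at the start of a phase, and apply Theorem~\ref{th:cs}(a) to $E'$. A vertex $v$ of a cluster $H$ is \emph{good} if $\deg_{E'}(v)\le2\deg_H(v)$, and \emph{bad} otherwise. Let $Q_H$ consist of the edges of $H$ with two good endpoints. Run the black box on all pairs $(H,Q_H)$ in parallel.

Let $U=E'\setminus\bigcup_H Q_H$. Since the clusters are vertex-disjoint, each set $\Eout$ is contained in $U$, and the promises hold. A bad vertex has fewer edges in its cluster than outside all clusters, so $|U|\le\epsilon|E'|+2\epsilon|E'|$. Each edge of $U$ lies in at most two of the sets $\Eout$. By (C1), at most $3|U|\le 9\epsilon|E'|$ edges remain after the phase. Hence all edges are retired after $O(1/\xi)=O(1)$ phases.

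By (C2), it remains to report the triangles led by postponed edges. Each vertex $v$ sends $E_{s,v}$, with the retirement rounds, to all its neighbors in $G$. This takes $O(n^{1/3})$ rounds by (C3). A neighbor $z$ of $v$ reports $\{v,u,z\}$ if $vu\in E_{s,v}$, the edge $uz$ exists, and $vu$ precedes both $vz$ and $uz$. Each remaining triangle is reported once, by the vertex opposite its leading edge.
\end{proof}

\subsection{Subroutines}

We use four subroutines. Lemma~\ref{le:routing} performs bookkeeping and moves data, with overhead $\kappa$. Lemma~\ref{le:partition} divides the enumeration into tasks. Lemma~\ref{le:delivery} delivers the tasks with constant overhead when suitable walks are available, and Lemma~\ref{le:spread} looks for those walks.

\begin{lemma}[Routing subroutine]\label{le:routing}
If $\xi$ is small enough, every cluster $H$ has diameter at most $\kappa$ and can do the following in $O(\kappa L)$ rounds, for any $1\le L\le n$. It executes a deterministic PRAM program with $\polylog(n)$ running time and $O(L|E(H)|)$ processors and memory cells, where each vertex $v$ supplies $O(L\deg_H(v))$ words of the input and is the addressee of $O(L\deg_H(v))$ words of the output.
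\end{lemma}

We call this a computation of \emph{load} $L$. Our programs consist of sorting, prefix sums, table lookups, and copying.

\begin{proof}
The cluster has conductance $\phi\ge n^{-O(\xi)-o(1)}$, and hence diameter $O(\phi^{-1}\log n)$. Attach $\deg_H(v)$ virtual leaves to each vertex $v$. Using a BFS tree, name the leaves $1,\dots,P$, where $P=2|E(H)|$, and give the other vertices larger names. If a cut of the new graph contains $a$ edges of $H$ and $b$ leaf edges, one of its sides has volume at most $3a/\phi+b$. So the new graph has conductance at least $\phi/3$. By Theorem~\ref{th:cs}(b), the leaves can exchange $O(L)$ words each in $Ln^{O(\xi)+o(1)}$ rounds.

Store $O(L)$ processors and cells at each leaf. Batcher's network~\cite{Batcher68}, applied to blocks, sorts the stored records with $O(\log^2P)$ exchanges. Segmented prefix sums take $O(\log P)$ exchanges. To simulate a PRAM step, sort the memory requests together with the cells by address, copy values along the sorted order, and sort back. Finally, sort the output by addressee and send it to the addressee's leaves. The total time is $Ln^{O(\xi)+o(1)}$.
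\end{proof}

An \emph{instance of size $(\nu,M)$} consists of relations $A\subseteq X\times Y$, $B\subseteq X\times Z$, and $C\subseteq Y\times Z$, with $|X|,|Y|\le\nu$ and $|A|,|B|,|C|\le M$. Its \emph{triangles} are the triples $(x,y,z)$ with $(x,y)\in A$, $(x,z)\in B$, and $(y,z)\in C$.

\begin{lemma}[Partition subroutine]\label{le:partition}
Given an instance of size $(\nu,M)$ and an integer $1\le q\le\min\{\nu,M/\nu\}$, there are $O(q^2)$ \emph{pieces} and $O(q^3)$ \emph{tasks} with the following properties.
\begin{itemize}
\item[1.] A piece is a subset of $A$, $B$, or $C$ with at most $3M/q^2$ pairs.
\item[2.] A task is an instance of size $(2\nu/q,\,3M/q^2)$ whose three relations are pieces.
\item[3.] Every triangle of the given instance belongs to exactly one task.
\end{itemize}
The pieces, and the names of the pieces of each task, can be computed in polylogarithmic time with $O(M+q^3)$ processors and cells.
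\end{lemma}

\begin{proof}
We use the following observation. If a sequence of items has total weight $W$ and each item has weight at most $a$, then prefix sums cut it into at most $1+W/w$ intervals of weight at most $w+a$, for any $w>0$.

Give $x\in X$ the weight $\deg_B(x)/M+1/\nu$, so that the total weight is at most $2$. Make each element of weight more than $1/q$ a singleton, and cut the rest into sets of weight at most $2/q$. This partitions $X$ into $O(q)$ sets $X_i$ of size at most $2\nu/q$. Let $B_i$ be the part of $B$ incident to $X_i$. Unless $X_i$ is a singleton, $|B_i|\le2M/q$. Define $Y_j$ and $C_j$ in the same way.

Put $w=M/q^2$, and note that $w\ge\nu/q\ge1$. Each $z\in Z$ occurs in at most $|X_i|\le2w$ pairs of $B_i$. We can therefore sort $B_i$ by $z$ and cut it into $b_i\le1+|B_i|/w$ pieces of size at most $3w$ that occupy disjoint intervals of $Z$. Cut $C_j$ into $c_j$ pieces in the same way. Cut $A_{ij}=A\cap(X_i\times Y_j)$ into $a_{ij}\le1+|A_{ij}|/w$ pieces of size at most $3w$. Each of the sums $\sum_ib_i$, $\sum_jc_j$, and $\sum_{i,j}a_{ij}$ is $O(q^2)$.

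A task consists of a piece of $A_{ij}$, a piece of $B_i$, and a piece of $C_j$, where the intervals of the last two intersect. Property 3 is immediate. For given $i,j$ there are at most $b_i+c_j$ intersecting pairs, and they are found by merging the two lists of intervals. If neither $X_i$ nor $Y_j$ is a singleton, then $b_i+c_j=O(q)$. Otherwise $|A_{ij}|\le2\nu/q\le2w$, so $a_{ij}\le3$. The number of tasks is thus at most
\[
\sum_{i,j}a_{ij}(b_i+c_j)\le O(q)\sum_{i,j}a_{ij}+3\sum_{i,j}(b_i+c_j)=O(q^3).\qedhere
\]
\end{proof}

\paragraph{Clearing a Set of Edges.}
From now on $Q$ denotes the part of the input set that is still unretired. The set $\Eout$ stays fixed. Suppose we wish to clear $R\subseteq Q$, and we have disjoint vertex sets $S_1,S_2,\dots$ such that every edge of $R$ lies inside one of them. For each $S_i$ form an instance with $X=Y=S_i$ and $Z=V$. The relation $A$ consists of the edges of $R$ inside $S_i$, each directed away from its smaller endpoint, and
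\[
B=C=\{(x,z): x\in S_i,\ xz\in Q\cup\Eout\}.
\]
Each pair carries a bit that says whether its edge is in $R$. We divide these instances into tasks and give each task to one vertex. That vertex reports $(x,y,z)$ if $xy$ is first, in the tie-breaking order, among the edges of the triangle that lie in $R$.

A triangle is led by an edge of $R$ exactly when it meets $R$ and none of its edges was retired earlier. In that case all its edges are in $Q\cup\Eout$. So this procedure satisfies (C2). By~\eqref{eq:promise}, the input of these instances is supplied with load $O(1)$.

\paragraph{Parameters.}
Let
\[
N=|V(Q)|,\qquad d=\lfloor|Q|/(2N)\rfloor,\qquad\lambda=\lfloor N^{1/120}\rfloor.
\]
Suppose that $|Q|>|\Eout|$ and $d\ge n^{1/3}$. Then
\begin{equation}\label{eq:params}
N^{1/3}\le d<N,\qquad 2Nd\le|Q|\le4Nd,\qquad\kappa^3\le\lambda,\qquad\log n=O(\log N).
\end{equation}
The \emph{full instance}, which clears $R=Q$ with the single set $S_1=V(Q)$, has size $(N,16Nd)$.

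A vertex $v\in V(Q)$ is \emph{heavy} if $\deg_{Q\cup\Eout}(v)>\lambda d$. We call $Q$ \emph{balanced} if $|Q|>|\Eout|$, $d\ge n^{1/3}$, and at most half of its edges have a heavy endpoint.

Suppose $Q$ is balanced. Replace each edge of $Q$ that has no heavy endpoint by two opposite arcs, giving at least $|Q|\ge2Nd$ arcs. Each vertex groups its outgoing arcs into bundles of exactly $d$, discarding fewer than $d$ arcs. This produces at least $N$ bundles. We keep $N$ of them, number them $1,\dots,N$, and call them \emph{workers}. A worker is \emph{hosted} by the tail of its arcs, so $v$ hosts at most $\deg_H(v)/d$ workers. In particular, sending $O(Ld)$ words to each worker has load $L$.

\begin{definition}\label{def:supply}
Let $r\in\{1,\lambda^6\}$. A \emph{supply system} with parameters $(r,T)$ consists of depots, colors, and walks satisfying the following conditions.
\begin{description}
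\item[(S1)] The depots have distinct numbers in $\{1,\dots,N\}$, and each vertex $v$ hosts $O(\deg_H(v)/d)$ of them. Every worker and depot has one of $r$ colors. Each color has at most $\lceil N/r\rceil$ workers and at most $\lceil N/r\rceil$ depots.
\item[(S2)] There are $\Omega(N)$ \emph{active} workers. Each is joined to $k=\Theta(T)$ distinct depots of its own color by walks of length $O(1)$ in $H$. The walks traverse each edge $O(T/d)$ times in total, and the vertices know how to forward messages along them in both directions.
\item[(S3)] $\lambda(N/r)^{2/3}\le T\le dN^{1/3}/\lambda$.
\end{description}
\end{definition}

\begin{lemma}[Delivery subroutine]\label{le:delivery}
If $Q$ is balanced and a supply system is given, then $Q$ can be cleared in $O(N^{1/3})$ rounds.
\end{lemma}

\begin{proof}
\emph{Assigning tasks.}
Apply Lemma~\ref{le:partition} to the full instance with $q_1=r^{1/3}$. We obtain $O(r)$ subinstances of size $(2N/q_1,\,48Nd/q_1^2)$. Apply the lemma again to each subinstance, with $q_2=\lfloor(N/r)^{1/3}\rfloor$. This is allowed because $q_1q_2\le N^{1/3}\le d$. Each subinstance yields $O(N/r)$ tasks and $O((N/r)^{2/3})$ pieces, and a piece has $O(dN^{1/3})$ words. The computation has load $O(\lambda^2)$.

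By (S1) and (S2), there are $\Omega(r)$ colors with $\Omega(N/r)$ active workers each. Give $O(1)$ subinstances to each such color, and $O(1)$ of their tasks to each active worker of that color. At this point a worker learns only the names of its pieces.

\emph{Filling the depots.}
Regard words as elements of a fixed field of size $\poly(n)$ with more than $N$ elements, and identify the depot numbers with distinct field elements. Pad each piece and cut it into $\ell=O(dN^{1/3}/T)$ blocks of $k$ words. Read each block as a polynomial of degree less than $k$. A depot is to store the value, at its own number, of every block of its color. By (S3), this amounts to
\[
O\big((N/r)^{2/3}\ell\big)=O(dN^{1/3}/\lambda)
\]
words per depot.

To compute these values, split the depots of each color in use into $O(N/(rk))$ groups of at most $k$ depots. The number of pairs consisting of a block and a group of the same color is
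\[
O\Big(r\cdot(N/r)^{2/3}\ell\cdot\frac{N}{rk}\Big)=O\Big(\frac Nk\cdot\frac{dN^{1/3}}{\lambda}\Big).
\]
Distribute these pairs evenly over all $N$ workers. For each of its pairs, a worker receives the block and the depot numbers, evaluates the polynomial, and sends the values to the depots. Each worker handles $O(k+dN^{1/3}/\lambda)=O(dN^{1/3}/\lambda)$ words, by (S3). These computations have load $O(N^{1/3}/\lambda)$, so they take $O(\kappa N^{1/3}/\lambda)=O(N^{1/3})$ rounds.

\emph{Fetching the pieces.}
This step does not use Lemma~\ref{le:routing}. Each active worker sends the names of its $O(1)$ pieces along its walks. Each depot answers with its number and the $\ell$ values it holds for each requested piece. We advance all messages one hop at a time. By (S2), each of the $O(1)$ hops takes $O(\ell\cdot T/d)=O(N^{1/3})$ rounds. A worker now knows $k$ values of every block it needs, and recovers its tasks by interpolation.
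\end{proof}

The last subroutine is proved in Section~\ref{se:spread}.

\begin{lemma}[Spreading subroutine]\label{le:spread}
If $Q$ is balanced, then in $O(N^{1/3}/\lambda)$ rounds we can deterministically either construct a supply system or clear $\Omega(|Q|)$ edges of $Q$.
\end{lemma}

\subsection{Proof of Lemma~\ref{le:box}}

\paragraph{Algorithm.}
We repeat the following step as long as $|Q|>|\Eout|$. The cluster computes $N$, $d$, and the number of edges with a heavy endpoint over a BFS tree, in $O(\kappa)$ rounds. There are three cases.

\paragraph{Case 1:} $d<n^{1/3}$.
Then $|Q|<4Nn^{1/3}$, so at least half of the vertices of $V(Q)$ have $\deg_Q(v)\le16n^{1/3}$. Each such vertex postpones all its edges in $Q$. An edge claimed by both endpoints goes to the one with the smaller identifier.

\paragraph{Case 2:} $d\ge n^{1/3}$ and more than half of the edges of $Q$ have a heavy endpoint.
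Each heavy vertex has $\deg_H(v)>\lambda d/2$ by~\eqref{eq:promise}, and these degrees sum to at least $|Q|/2\ge Nd$. Apply Lemma~\ref{le:partition} to the full instance with $q=\lceil(N/\lambda)^{1/3}\rceil$. This gives $O(N/\lambda)$ tasks of $O(dN^{1/3}\lambda^{2/3})$ words each. Send $O(\deg_H(v)/(\lambda d))$ tasks to each heavy vertex $v$, which is enough to assign them all. The load is $O((N/\lambda)^{1/3})$, so by~\eqref{eq:params} all of $Q$ is cleared in $O(N^{1/3})$ rounds.

\paragraph{Case 3:} $Q$ is balanced.
Run the Spreading subroutine. If it returns a supply system, clear all of $Q$ with the Delivery subroutine. Otherwise it has cleared a constant fraction of $Q$.

\paragraph{Analysis.}
Condition (C1) follows from the stopping rule, and (C2) from the way edges are cleared. A vertex that postpones edges leaves $V(Q)$ for good, which gives (C3).

Case 2 and the Delivery subroutine both empty $Q$, so together they are executed at most once. Every other step halves $N$ or reduces $|Q|$ by a constant factor. There are $O(\log n)$ such steps, and each takes $O(\kappa+N^{1/3}/\lambda)=O(n^{1/3-1/120})$ rounds. The total is $O(n^{1/3})$.\qed

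\section{Algorithm for Finding a Supply System}\label{se:spread}

In this section we prove Lemma~\ref{le:spread}. The workers and the values $N,d,\lambda$ stay fixed throughout, even when edges are cleared. We number the vertices of $V(Q)$ by $1,\dots,N$. Numbering the vertices and workers takes $O(\kappa)$ rounds.

\paragraph{Dense Clusters.}
If $d>\lambda N^{2/3}$, walks of length one suffice. Take $r=1$ and $T=d$, so that (S3) holds. A vertex is a depot if it is the head of at least $d/4$ of the workers' arcs. At most $Nd/4$ arcs lead to other vertices. Hence at least $N/2$ workers have at least $d/2$ arcs leading to depots, and the heads of a worker's arcs are distinct. These arcs form a supply system.

\paragraph{Terminology.}
From now on $d\le\lambda N^{2/3}$. Set $r=\lambda^6$. Let $t$ be the least odd positive integer with $d\lambda^t\ge N^{2/3}/\lambda^3$, and put $T=d\lambda^t$. Either $t=1$ or $T<N^{2/3}/\lambda$. In both cases (S3) holds and
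\begin{equation}\label{eq:T}
T\le\lambda^2N^{2/3}.
\end{equation}
Since $\lambda^t=T/d\le N^{1/3}$, the number $t$ is bounded by an absolute constant.

Give worker $x$ the color $c(x)=x\bmod r$. For each color $c$, every vertex $u\in V(Q)$ hosts a \emph{relay} $(u,c)$. Define a bipartite graph $\Gamma$ by joining worker $x$ to relay $(u,c(x))$ for every head $u$ of an arc of $x$. We refer to workers and relays as \emph{nodes}, and write $\deg(a)$ for the degree of a node in $\Gamma$. We will use the following facts.
\begin{itemize}
\item $\Gamma$ is simple, has $Nd$ edges, and has at most $Nr$ nodes on each side.
\item Workers in the same component of $\Gamma$ have the same color.
\item Each edge of $Q$ carries at most two edges of $\Gamma$.
\item The degrees of the nodes hosted by one vertex sum to at most $2\lambda d$. For a heavy vertex the sum is zero.
\item Given $N$ and $d$, there are at most $N^{N(d+1)}\le N^{2Nd}$ possibilities for $\Gamma$ together with the hosts of its nodes.
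\end{itemize}

\subsection{Distributed Algorithm}

We first describe the process with random choices, and then fix those choices. Let $h_j=(2\lambda)^j$.

\begin{description}
\item[Generation $0$.] Each worker $x$ sends one token with \emph{origin} $x$ over each of its edges. All these tokens \emph{survive}.
\item[Generation $j=1,\dots,t$.] Each node replaces every survivor of generation $j-1$ that it holds by $\lambda$ children with the same origin. It sends the children one at a time, in a fixed order. Each child takes a uniformly random edge among those that have so far carried fewer than $h_j$ tokens of generation $j$. Each receiving node keeps one token per origin, chosen by a fixed rule. The kept tokens are the survivors of generation $j$.
\end{description}

All tokens of a generation cross $\Gamma$ in the same direction. Let $I_a^j$ be the set of origins of the survivors of generation $j$ at node $a$, and let $s_j=\sum_a|I_a^j|$. Thus $s_0=Nd$. Generation $j$ \emph{fails} if $s_j<\lambda s_{j-1}/2$, and the process stops at the first failure.

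By induction, $|I_a^j|\le h_j\deg(a)$. Indeed, a node $a$ sends at most $\lambda h_{j-1}\deg(a)=h_j\deg(a)/2$ children in generation $j$. So at least half of its edges are always available, and no edge carries more than $h_j$ children. It also follows that a child takes any given edge with probability at most $2/\deg(a)$. Each origin has at most $d\lambda^j$ tokens in generation $j$. The whole process, including the computation of the numbers $s_j$, takes $O(h_t+\kappa)=O(N^{1/3}/\lambda)$ rounds.

We take the random choices from a \emph{tape}. For each generation, node, origin, and child index, the tape contains a permutation of $\{1,\dots,N\}$. The child takes the available edge whose other end (a worker number or a vertex number) comes first in this permutation. A uniformly random tape produces the process above.

\begin{lemma}\label{le:tape}
For given $N$ and $d$, there is a tape such that for every $\Gamma$ and every generation $j\ge1$ that is executed,
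\[
\lambda s_{j-1}-s_j\le4\lambda\sum_{ab\in E(\Gamma)}\frac{|I_a^{j-1}\cap I_b^j|}{\deg(a)}+3Nd\ln N,
\]
where $a$ denotes the endpoint that sends tokens in generation $j$.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and $j$, choose the tape at random, and condition on the earlier generations. Reveal the moves of the children one at a time, node by node. Let $Z_i$ indicate that the $i$th child goes to a node that has already received a child of the same origin. Then $\sum_iZ_i=\lambda s_{j-1}-s_j$. Let $z_i$ be the probability that $Z_i=1$, conditioned on the earlier moves. We have
\[
\Exp[e^{Z_i}\mid\text{earlier moves}]=1+(e-1)z_i\le e^{2z_i},
\]
and hence $\Exp\exp(\sum_iZ_i-2\sum_iz_i)\le1$. By Markov's inequality,
\[
\sum_iZ_i\le2\sum_iz_i+3Nd\ln N
\]
except with probability $N^{-3Nd}$.

Suppose the $i$th child has origin $x$ and leaves node $a$. Every node $b$ that has already received a child of origin $x$ ends up with $x\in I_b^j$. Therefore $z_i$ is at most $2/\deg(a)$ times the number of neighbors $b$ of $a$ with $x\in I_b^j$. Summing over all $a$, all $x\in I_a^{j-1}$, and the $\lambda$ children gives the stated inequality. A union bound over $N^{2Nd}$ graphs and $t$ generations completes the proof.
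\end{proof}

Every vertex finds the lexicographically first such tape by exhaustive local search. From here on, the process is a deterministic function of $\Gamma$.

\begin{lemma}\label{le:success}
If no generation fails, we obtain a supply system in $O(N^{1/3}/\lambda)$ further rounds.
\end{lemma}

\begin{proof}
Let the workers also serve as the depots. Then (S1) holds, and we have already checked (S3). Since $t$ is odd, each survivor of generation $t$ lies at a worker, and that worker has the color of the survivor's origin. Survivors with the same origin lie at distinct workers.

We have $s_t\ge Nd(\lambda/2)^t=NT/2^t$, and each origin has at most $T$ survivors. Hence at least $N/2^{t+1}$ origins have at least $k=\lceil T/2^{t+1}\rceil$ survivors. These are the active workers. The walk of a survivor consists of the $t+1$ edges crossed by it and its ancestors. An edge of $\Gamma$ carries at most $h_j$ tokens of generation $j$, and each of them has at most $\lambda^{t-j}$ descendants in generation $t$. So the edge is traversed at most $\sum_{j\le t}2^j\lambda^t=O(T/d)$ times.

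Each survivor sends the number of its depot back along its walk, in $O(T/d)$ rounds. This sets up the forwarding tables and lets each active worker select $k$ walks. Thus (S2) holds.
\end{proof}

\subsection{Clearing Edges after a Failure}

Suppose generation $j$ fails. For a vertex $v$, let $I_v$ be the union of the sets $I_a^{j-1}$ and $I_a^j$ over the nodes $a$ hosted by $v$. A node holds survivors of only one of these two generations, so
\[
|I_v|\le\mu:=2\lambda dh_j.
\]
Each origin belongs to at most $d\lambda^{j-1}+d\lambda^j\le2T$ of the sets $I_v$. Let $F_0\subseteq Q$ be the set of edges that carry an edge of $\Gamma$, so that $|F_0|\le Nd$. Put $\beta=4^{-t-1}=\Omega(1)$. Call $uv\in F_0$ \emph{similar} if
\[
|I_u\cap I_v|\ge\frac{\beta^2\mu}{32\lambda^8}.
\]

\begin{lemma}\label{le:similar}
There are at least $\beta Nd/8$ similar edges.
\end{lemma}

\begin{proof}
For an edge $ab$ of $\Gamma$ with sending endpoint $a$, let $w(ab)=|I_a^{j-1}\cap I_b^j|/\deg(a)$. Note that $w(ab)\le h_{j-1}$. No earlier generation failed, so $s_{j-1}\ge Nd(\lambda/2)^{j-1}$. In particular $3Nd\ln N\le\lambda s_{j-1}/4$. Generation $j$ failed, so $\lambda s_{j-1}-s_j>\lambda s_{j-1}/2$. Lemma~\ref{le:tape} now gives
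\[
\sum_{ab}w(ab)\ge\frac{s_{j-1}}{16}\ge\frac{Nd\,h_{j-1}}{4^{j+1}}\ge\beta Nd\,h_{j-1}.
\]
Hence at least $\beta Nd/2$ of the $Nd$ edges have $w(ab)\ge\beta h_{j-1}/2$. There are at most $Nr$ nodes on the sending side, so at most $\beta Nd/4$ edges have $\deg(a)<\beta d/(4r)$. This leaves at least $\beta Nd/4$ edges with
\[
|I_a^{j-1}\cap I_b^j|\ge\frac{\beta^2dh_{j-1}}{8r}=\frac{\beta^2\mu}{32\lambda^8}.
\]
Each of them is carried by a similar edge, and an edge carries at most two of them.
\end{proof}

\paragraph{Labels.}
Let $\mu'$ be a power of two with $4\mu\le\mu'\le8\mu$. Take a pairwise independent family of functions $g_\omega:\{1,\dots,N\}\to\{0,\dots,\mu'-1\}$, indexed by seeds $\omega$ of $\sigma=O(\log N)$ bits. The \emph{label} of $v$ under $\omega$ is the least $x\in I_v$ with $g_\omega(x)=0$. If there is no such $x$, then $v$ has no label. For every seed, at most $2T$ vertices share a label, and no heavy vertex has a label.

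For $F\subseteq F_0$, let $R(F,\omega)$ be the set of edges of $F$ whose endpoints are both labeled and have the same label. Choose $\omega$ uniformly. A given $x\in I_u\cap I_v$ is the only element of $I_u\cup I_v$ mapped to $0$ with probability at least $(1-2\mu/\mu')/\mu'\ge1/(16\mu)$. These events are disjoint for different $x$. Therefore
\begin{equation}\label{eq:label}
\Pr_\omega[uv\in R(F,\omega)]=\Omega(\lambda^{-8})\qquad\text{for every similar edge }uv\in F.
\end{equation}

We would like to find a good seed by conditional expectations. An edge cannot evaluate these exactly, because its endpoints cannot afford to exchange their sets. We use a fixed sample instead.

\begin{lemma}\label{le:select}
Given $F\subseteq F_0$, in $\tilde O(\lambda^{18})$ rounds we can deterministically find a seed $\omega^*$ with
\[
|R(F,\omega^*)|\ge\Exp_\omega|R(F,\omega)|-Nd/\lambda^9.
\]
\end{lemma}

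\begin{proof}
For a string $\pi$ of at most $\sigma$ bits, let $\val(\pi)$ be the expectation of $|R(F,\omega)|$ over the seeds that extend $\pi$. Put
\[
K=\lceil8\sigma^2\lambda^{18}\ln N\rceil,\qquad\eta=\frac{Nd}{2\sigma\lambda^9}.
\]
Consider a table that lists $K$ extensions of $\pi$ for every $\pi$ and every pair $\{u,v\}\subseteq\{1,\dots,N\}$. Estimate $\val(\pi)$ by summing, over all $uv\in F$, the fraction of the $K$ listed seeds under which $u$ and $v$ have the same label.

Choose the entries of the table independently and uniformly. For fixed $\Gamma$, $F$, and $\pi$, the estimate is $1/K$ times a sum of at most $KNd$ independent indicators, and its mean is $\val(\pi)$. By Hoeffding's inequality, its error exceeds $\eta$ with probability at most
\[
2\exp\big(-2K\eta^2/(Nd)\big)\le2N^{-4Nd}.
\]
The sets $I_v$ are determined by $\Gamma$ and the hosts. So there are at most $N^{2Nd}\cdot2^{Nd}\cdot2^{\sigma+1}$ cases to consider, and some table has error at most $\eta$ in all of them. Every vertex finds the lexicographically first such table locally.

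To compute an estimate, the endpoints of each edge of $F$ exchange $K$ labels, and the counts are added over a BFS tree. This takes $O(K+\kappa)$ rounds. We fix the seed one bit at a time, always choosing the extension with the larger estimate. Each choice decreases $\val$ by at most $2\eta$, so the total loss is at most $2\sigma\eta=Nd/\lambda^9$.
\end{proof}

\begin{lemma}\label{le:failure}
If a generation fails, we can clear $\Omega(Nd)$ edges in $O(N^{1/3}/\lambda)$ rounds.
\end{lemma}

\begin{proof}
Repeat the following $\lambda^8$ times. Let $F$ be the unretired part of $F_0$, find $\omega^*$ by Lemma~\ref{le:select}, and clear $R(F,\omega^*)$.

If half of the similar edges are eventually cleared, we have cleared $\Omega(Nd)$ edges by Lemma~\ref{le:similar}. Otherwise $F$ always contains $\Omega(Nd)$ similar edges. By~\eqref{eq:label} and Lemma~\ref{le:select}, every repetition then clears $\Omega(Nd/\lambda^8)$ edges, and the total is again $\Omega(Nd)$.

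It remains to bound the time to clear $R(F,\omega^*)$. Merge the label classes into $O(N/T)$ disjoint sets $S_i$ of at most $4T$ vertices each. No heavy vertex is labeled, so the instance of each $S_i$ has size $(4T,\,4T\lambda d)$. Apply Lemma~\ref{le:partition} to all these instances with $q=\lceil T^{1/3}\rceil$, which is at most $\min\{4T,\lambda d\}$. In total we get $O(N)$ tasks of $O(\lambda dT^{1/3})$ words each. Computing them and sending $O(1)$ of them to each worker has load $O(\lambda T^{1/3})$. By~\eqref{eq:params} and~\eqref{eq:T}, this takes $O(\lambda^2N^{2/9})$ rounds, which dominates the cost of Lemma~\ref{le:select}.

All repetitions together take $O(\lambda^{10}N^{2/9})$ rounds. This is $O(N^{1/3}/\lambda)$ because $\lambda^{11}\le N^{1/9}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:spread}]
Dense clusters were handled at the start of the section. In the other case, run the token process and apply Lemma~\ref{le:success} or Lemma~\ref{le:failure}. Since $|Q|\le4Nd$, the latter clears a constant fraction of $Q$.
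\end{proof}

\section{Lower Bound for Triangle Enumeration}\label{se:lower}

\begin{theorem}\label{th:lower}
Let $n^{-1/3}\sqrt{\ln n}\le p\le1/2$. Every randomized $\CONGEST$ algorithm that solves Triangle Enumeration on $\mathcal G(n,p)$ with probability at least $1/2$ takes
\[
\Omega\Big(n^{1/3}\cdot\frac{\log(1/p)}{\log n}\Big)
\]
rounds.
\end{theorem}

An arbitrary set of $L$ edges can span $\Theta(L^{3/2})$ triangles. We first show that inside $\mathcal G(n,p)$ it spans far fewer.

\begin{lemma}\label{le:few}
With probability $1-o(1)$, the graph $G\sim\mathcal G(n,p)$ has the following property. For every $L$, every set of at most $L$ edges of $G$ spans at most $16(pL)^{3/2}+15L\ln n$ triangles.
\end{lemma}

\begin{proof}
A fixed set of $s$ vertices spans at least $m_s=4ps^2+3s\ln n$ edges with probability at most $(eps^2/(2m_s))^{m_s}\le e^{-m_s}\le n^{-3s}$. By a union bound, with probability $1-o(1)$ every set of $s$ vertices spans at most $m_s$ edges, for all $s$. Assume this holds.

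Let $F$ be a set of at most $L$ edges. A subgraph of $F$ on $s$ vertices has at most
\[
\min\{L,m_s\}\le s\,(2\sqrt{pL}+3\ln n)
\]
edges. It therefore has a vertex of degree at most $\theta=4\sqrt{pL}+6\ln n$. Removing such vertices one by one gives an acyclic orientation of $F$ with out-degrees $d_v^+\le\theta$. Every triangle of $F$ has a vertex whose out-neighborhood contains the opposite edge. So the number of triangles is at most
\[
\sum_vd_v^+(4pd_v^++3\ln n)\le L(4p\theta+3\ln n)\le16(pL)^{3/2}+15L\ln n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let the identifiers be $1,\dots,n$, and suppose the algorithm takes $\tau$ rounds. By averaging, we may fix its random bits so that it still succeeds with probability at least $1/2$ over $G$. With probability $1-o(1)$, the graph has maximum degree at most $2pn$ (by the Chernoff bound), has at least $p^3n^3/7$ triangles (by Chebyshev's inequality), and satisfies Lemma~\ref{le:few}. Call such a graph \emph{typical}.

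Put $L=pn^{4/3}/200$. Since $\ln n\le p^2n^{2/3}$, we have
\[
16(pL)^{3/2}+15L\ln n<p^3n^2/7.
\]
Hence, whenever the algorithm succeeds on a typical graph, the triangles reported by some vertex contain more than $L$ edges, all of which belong to $G$.

The output of a vertex is a function of its \emph{view}: its identifier, its set of neighbors, and the messages it receives. We may also include $O(\log n)$ bits of global information, such as the maximum degree and the diameter. The number of possible views of degree at most $2pn$ is $2^{O(pn(\tau+1)\log n)}$. Each view determines the set $F$ of edges in the reported triangles, and a fixed set $F$ is contained in $G$ with probability $p^{|F|}$. A union bound over the views with $|F|>L$ gives
\[
\frac12-o(1)\le2^{O(pn(\tau+1)\log n)}\cdot p^L.
\]
Taking logarithms, $pn(\tau+1)\log n=\Omega(pn^{4/3}\log(1/p))$, which is the claimed bound.
\end{proof}

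Taking $p=n^{-1/3}\sqrt{\ln n}$ and combining with Theorem~\ref{th:upper}, we obtain the following.

\begin{cor}\label{cor:tight}
The deterministic and randomized complexities of Triangle Enumeration in $\CONGEST$ are both $\Theta(n^{1/3})$. The same holds on graphs of maximum degree at most $\Delta$, for every $\Delta\ge2n^{2/3}\sqrt{\ln n}$.
\end{cor}

\section{Conclusion}\label{se:conclusion}

We have determined the complexity of Triangle Enumeration in $\CONGEST$ up to a constant factor. The constant in our upper bound is very large, and the derandomization relies on the unlimited local computation that the model allows.

Two questions remain open. The first concerns smaller degrees. Chang, Pettie, and Zhang~\cite{CPZ19} asked for which densities a bound of roughly $\min\{\Delta,n^{1/3}\}$ can be improved. Corollary~\ref{cor:tight} shows that for Enumeration it cannot be improved once $\Delta\ge2n^{2/3}\sqrt{\ln n}$. We do not know the answer for $n^{1/3}\ll\Delta\ll n^{2/3}$.

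The second concerns Detection and Counting. Our lower bound depends on the size of the output and says nothing about these problems, for which Theorem~\ref{th:upper} gives the best upper bound we know. Can a triangle be detected in $o(n^{1/3})$ rounds?

\end{document}
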